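\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\title[A short proof of a restriction estimate]{A short proof of the restriction estimate for quadratic surfaces of co-dimension two in $\mathbb{R}^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p\to L^q$ Fourier restriction estimates of Guo and Oh for three-dimensional quadratic surfaces in $\R^5$. A single change of variables treats all irreducible surfaces at once, and it also reaches the critical line.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $Q$ be real quadratic forms on $\R^3$. The pair $(P,Q)$ is called \emph{irreducible} if the two forms are linearly independent and no linear change of coordinates makes both of them independent of the same variable. The extension operator of the surface
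\begin{equation}
    S=\{(\xi,P(\xi),Q(\xi)):\xi\in[-1,1]^3\}\subset\R^5
\end{equation}
is
\begin{equation}
    E^Sf(x):=\int_{[-1,1]^3}f(\xi)\,e\big(x'\cdot\xi+x_4P(\xi)+x_5Q(\xi)\big)\,d\xi,
\end{equation}
where $x=(x',x_4,x_5)\in\R^3\times\R\times\R$ and $e(t)=e^{2\pi it}$. The restriction problem for $S$ asks for which exponents one has
\begin{equation}\label{restriction}
    \|E^Sf\|_{L^q(\R^5)}\le C_{p,q,S}\|f\|_{L^p(\R^3)}\quad\text{for all } f\in L^p(\R^3).
\end{equation}
We prove the following.

\begin{thm}\label{main}
If $(P,Q)$ is irreducible, then \eqref{restriction} holds whenever $q>4$ and $p\ge q/(q-3)$.
\end{thm}

For $p>q/(q-3)$ this is the main theorem of Guo and Oh \cite[Theorem 1.1]{GO}. Their proof classifies the irreducible pairs and then gives four separate arguments. Between them, these use the broad-narrow analysis, decoupling, multilinear restriction estimates, an epsilon removal lemma and a nested induction on scales. The proof below needs none of this. Apart from the inequalities of H\"older and Minkowski, it quotes only the Hausdorff--Young inequality and the one-dimensional Hardy--Littlewood--Sobolev inequality.

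In place of the classification we use one normal form, which is valid for every irreducible pair. As in \cite{GO}, two pairs $(P,Q)$ and $(P',Q')$ are \emph{equivalent} if
\begin{equation}\label{equivalence}
    (P'(\xi),Q'(\xi))^T=M_2\,(P(M_1\xi),Q(M_1\xi))^T
\end{equation}
for some $M_1\in GL_3(\R)$ and $M_2\in GL_2(\R)$.

\begin{prop}\label{normalform}
Every irreducible pair is equivalent to a pair $(P,Q)$ such that
\begin{itemize}
    \item[(1)] $\partial_1Q\equiv0$;
    \item[(2)] the linear forms $\partial_1P$ and $\partial_2Q$ are linearly independent.
\end{itemize}
\end{prop}

For such a pair, the Jacobian that appears when $|E^Sf|^2$ is written as an average of Fourier transforms is a product of two independent linear forms. Each factor then behaves like the Jacobian for the parabola, which explains why all irreducible pairs obey the estimates of the parabola.

\begin{rem}
No larger range of exponents is valid for all irreducible pairs. Take $(P,Q)=(\xi_1^2+\xi_2^2,\xi_3^2)$, and let $f$ depend only on $\xi_3$ in the cube. Then \eqref{restriction} implies the $L^p\to L^q$ extension estimate for an arc of the parabola, for which $q>4$ and $p\ge q/(q-3)$ are well known to be necessary.
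\end{rem}

The analytic scheme that we follow is the classical one for plane curves, due to Fefferman \cite{Fef}, Carleson and Sj\"olin \cite{CS} and Zygmund \cite{Zyg}: square the operator, change variables, apply the Hausdorff--Young inequality, and finish by fractional integration. Christ \cite{Chr} applied it to two-dimensional surfaces in $\R^4$, and Oberlin \cite{Obe} used similar techniques for the pair $(\xi_1^2+\xi_2^2,\xi_2^2+\xi_3^2)$. In the present setting there are six variables of integration and only five phases, so one variable has to be frozen. This device already appears in the bilinear estimates of \cite[Sections 5 and 8]{GO}. Cao, Miao and Pang \cite{CMP} combined it with an iterated broad-narrow analysis to treat several degenerate families of higher co-dimension. For monomial forms, they showed that the Jacobian splits into linear factors, and they chose the frozen variables so as to keep the multiplicities low.

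The closest work is that of Duncan and Vargas \cite{DV}, whose change of variables is the one used in Section \ref{sec:change}. They apply it at $q=4$ to the pieces of a Whitney decomposition, case by case after completing the classification of \cite{GO}. This yields $L^p\to L^4$ estimates, sharp up to the endpoint, for the pairs in two of the four classes of \cite{GO}. For those pairs their results are stronger than Theorem \ref{main}. They do not cover the other two classes, which contain $(\xi_1\xi_2,\xi_1\xi_3)$ and $(\xi_1\xi_2+\xi_3^2,\xi_1^2)$; for these two pairs the case $p=q/(q-3)$ of Theorem \ref{main} appears to be new. What we add to the earlier work is Proposition \ref{normalform}, together with the observation that it lets the classical scheme run on the whole cube, with no decomposition and no cases.

\medskip

\noindent{\bf Outline of paper.} Proposition \ref{normalform} is proved in Section \ref{sec:algebra}. In Section \ref{sec:change} we bound $\|E^Sf\|_q$ by a positive fractional integral, and in Section \ref{sec:fractional} we estimate that integral.

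\medskip

\noindent{\bf Notation.} We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending only on $P$, $Q$ and the exponents. The function $f$ is always taken to vanish outside $[-1,1]^3$.

\section{A normal form: Proof of Proposition \ref{normalform}}\label{sec:algebra}

Let $A$ and $B$ be the Hessian matrices of $P$ and $Q$, so that $\nabla P(\xi)=A\xi$ and $\nabla Q(\xi)=B\xi$. Irreducibility means that $A$ and $B$ are linearly independent and $\ker A\cap\ker B=\{0\}$.

Since the matrices are $3\times3$, the function $\theta\mapsto\det(A\sin\theta+B\cos\theta)$ takes opposite values at $0$ and $\pi$, and so it has a zero. Taking $M_2$ to be the corresponding rotation, which preserves irreducibility, we may assume that $\det B=0$. Now $B$ is singular and non-zero, and $A$ is injective on $\ker B$. Hence $A(\ker B)$ and $B(\R^3)$ are non-zero subspaces whose dimensions add up to three. In particular they are not one and the same line, so there are $u\in\ker B$ and $v\in\R^3$ such that
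\begin{equation}\label{independent}
    Au\text{ and }Bv\text{ are linearly independent.}
\end{equation}
The vectors $u$ and $v$ are also independent, because $u\ne0$ and $Bu=0\ne Bv$. Let $M_1$ be an invertible matrix whose first two columns are $u$ and $v$. Then
\begin{equation}
\begin{gathered}
    \partial_1(Q\circ M_1)(\xi)=Bu\cdot M_1\xi=0,\\
    \partial_1(P\circ M_1)(\xi)=Au\cdot M_1\xi,\qquad
    \partial_2(Q\circ M_1)(\xi)=Bv\cdot M_1\xi.
\end{gathered}
\end{equation}
The first line is (1), and the second line together with \eqref{independent} gives (2). \qed

\section{Proof of Theorem \ref{main}: The change of variables}\label{sec:change}

We may assume that $(P,Q)$ satisfies (1) and (2). Indeed, let $(P',Q')$ in \eqref{equivalence} be the pair given by Proposition \ref{normalform}, and let $S'$ be its surface. Multiplying $M_1$ by a large constant does not affect (1) or (2), and it makes $f\circ M_1$ vanish outside $[-1,1]^3$. With $x''=(x_4,x_5)$ we then have
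\begin{equation}
    E^{S'}(f\circ M_1)(x',x'')=|\det M_1|^{-1}E^Sf\big(M_1^{-T}x',M_2^Tx''\big),
\end{equation}
so \eqref{restriction} for $S'$ implies \eqref{restriction} for $S$.

The case $q=\infty$ is trivial, and by H\"older's inequality it is enough to treat the smallest $p$. We therefore fix
\begin{equation}\label{exponents}
    4<q<\infty,\qquad p=\frac{q}{q-3},\qquad s=\frac{q}{q-2},
\end{equation}
and $f\in L^p\subset L^1$. Note that $1<s<2$ and that $s$ is the exponent dual to $q/2$. The Hausdorff--Young inequality \cite[Theorem 5.7]{LL} thus states that
\begin{equation}\label{HY}
    \Big\|\int_{\R^5}F(\eta)e(x\cdot\eta)\,d\eta\Big\|_{L^{q/2}_x(\R^5)}\le\|F\|_{L^s(\R^5)}
    \quad\text{for }F\in L^1(\R^5).
\end{equation}

We have $P(\xi+h)-P(\xi)=P(h)+\xi\cdot\nabla P(h)$, and likewise for $Q$. Writing $\xi=(\xi_1,\xi_2,t)$, we obtain
\begin{equation}\label{square}
    |E^Sf(x)|^2=\int_{-1}^1\int_{\R^5}f(\xi+h)\overline{f(\xi)}\,e\big(x\cdot\Phi_t(h,\xi_1,\xi_2)\big)\,dh\,d\xi_1\,d\xi_2\,dt,
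\end{equation}
where
\begin{equation}
    \Phi_t(h,\xi_1,\xi_2):=\big(h,\;P(h)+\xi\cdot\nabla P(h),\;Q(h)+\xi\cdot\nabla Q(h)\big).
\end{equation}
For fixed $t$ and $h$, the last two components are affine in $(\xi_1,\xi_2)$. By (1), their linear part is
\begin{equation}
    \begin{pmatrix}\partial_1P(h)&\partial_2P(h)\\0&\partial_2Q(h)\end{pmatrix}.
\end{equation}
Put $J(h):=|\partial_1P(h)\,\partial_2Q(h)|$. It follows that $\Phi_t$ is a diffeomorphism of the open set $\{h:J(h)\neq0\}\times\R^2$ onto itself, with Jacobian $J(h)$ in absolute value. By (2), this set has full measure in $\R^5$.

Define $F_t$ on this set by
\begin{equation}
    F_t\big(\Phi_t(h,\xi_1,\xi_2)\big):=f(\xi+h)\overline{f(\xi)}\,J(h)^{-1}.
\end{equation}
For almost every $t$, the function $F_t$ is integrable and the inner integral in \eqref{square} equals $\int F_t(\eta)e(x\cdot\eta)\,d\eta$. Moreover,
\begin{equation}
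    \|F_t\|_s^s=\int_{\R^5}|f(\xi+h)|^s|f(\xi)|^sJ(h)^{1-s}\,dh\,d\xi_1\,d\xi_2.
\end{equation}
Minkowski's inequality, \eqref{HY} and H\"older's inequality in $t$ now give
\begin{equation}\label{key}
\begin{split}
    \|E^Sf\|_q^{2s}
    &\le\Big(\int_{-1}^1\|F_t\|_s\,dt\Big)^s
    \lesssim\int_{-1}^1\|F_t\|_s^s\,dt\\
    &=\int_{\R^3}\int_{\R^3}\frac{|f(\xi')|^s\,|f(\xi)|^s}{J(\xi'-\xi)^{s-1}}\,d\xi'\,d\xi.
\end{split}
\end{equation}

\section{Proof of Theorem \ref{main}: Fractional integration}\label{sec:fractional}

It remains to bound the right hand side of \eqref{key} by a constant times $\|f\|_p^{2s}$. Set
\begin{equation}
    \alpha:=s-1=\frac{2}{q-2},\qquad r:=\frac ps=\frac{q-2}{q-3}.
\end{equation}
Then $0<\alpha<1$, $r>1$ and $2/r+\alpha=2$. Under these conditions, the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that
\begin{equation}\label{HLS}
    \int_\R\int_\R\frac{\phi(a)\,\psi(b)}{|a-b|^{\alpha}}\,da\,db\le C_\alpha\|\phi\|_{L^r(\R)}\|\psi\|_{L^r(\R)}
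    \quad\text{for }\phi,\psi\ge0.
\end{equation}

By (2), we can complete $z_1=\partial_1P(\xi)$ and $z_2=\partial_2Q(\xi)$ to a system of linear coordinates $(z_1,z_2,z_3)$ on $\R^3$. In these coordinates $J(\xi'-\xi)=|z_1'-z_1||z_2'-z_2|$, which does not involve $z_3$ or $z_3'$. Let
\begin{equation}
    G(z_1,z_2):=\int_\R|f(\xi(z))|^s\,dz_3.
\end{equation}
We apply \eqref{HLS} first in $(z_1,z_1')$ and then in $(z_2,z_2')$, and see that the right hand side of \eqref{key} is a constant multiple of
\begin{equation}
\begin{split}
    &\int_{\R^4}\frac{G(z_1',z_2')\,G(z_1,z_2)}{|z_1'-z_1|^\alpha\,|z_2'-z_2|^\alpha}\,dz_1'\,dz_1\,dz_2'\,dz_2\\
    &\qquad\lesssim\int_{\R^2}\frac{\|G(\cdot,z_2')\|_r\,\|G(\cdot,z_2)\|_r}{|z_2'-z_2|^\alpha}\,dz_2'\,dz_2
    \lesssim\|G\|_{L^r(\R^2)}^2.
\end{split}
\end{equation}
Finally, $z_3$ stays in a fixed bounded interval on the support of $f$. H\"older's inequality in $z_3$ therefore gives $\|G\|_r\lesssim\big\||f|^s\big\|_r=\|f\|_p^s$. Hence $\|E^Sf\|_q^{2s}\lesssim\|f\|_p^{2s}$, and Theorem \ref{main} is proved. \qed

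\begin{rem}
For the open range of \cite{GO}, even \eqref{HLS} can be avoided. It suffices to consider $q/(q-3)<p\le2s$. Define $b$ by $1/b=2-2s/p$, so that $1\le b<1/\alpha$. By {\rm(2)}, $J^{-\alpha}$ belongs to $L^b([-2,2]^3)$, and Young's convolution inequality bounds the right hand side of \eqref{key} by $\|J^{-\alpha}\|_{L^b([-2,2]^3)}\|f\|_p^{2s}$.
\end{rem}

\end{document}
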